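# Marginal disorder in the two-dimensional Heisenberg spin glass: from exact spin-wave bounds to the localization length

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study spin waves about the classical minima of the $\pm J$ Heisenberg model on the square lattice. Although the minima are unknown, gauge symmetry yields exact results. For every concentration $0<p<1$ of antiferromagnetic bonds, we prove that the fraction of modes below frequency $\omega$ is at least of order $\omega^2\ln(1/\omega)$. This rules out a linearly dispersing spectrum. If the dynamical exponent is finite, we also prove a lower bound on the damping of the Goldstone coordinate, with a universal coefficient, which rules out Rayleigh damping. At $p=1/2$ and finite spin stiffness, both bounds are of the exact order and we obtain the asymptotic density of states. In that case the scaling theory of localization gives the unitary class and $\xi\sim\exp[9\ln^2(1/\omega)]$, in place of the recently proposed $\xi\sim\exp(\omega_0^2/\omega^2)$. Finally, we prove that the logarithmic anomaly survives all classical anharmonicities.

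## I. Introduction

The hydrodynamic theory of Halperin and Saslow [1] describes a Heisenberg spin glass (SG) by a stiffness $\rho$ and a susceptibility $\chi$. It predicts three branches of spin waves with velocity $\sqrt{\rho/\chi}$. How much of this picture survives in two dimensions, where waves are localized by disorder?

Bracci Testasecca, Niedda, Coraggio, Moessner and Scardicchio [2] addressed this question by diagonalizing the spin-wave Hamiltonian of the $\pm J$ model on lattices of side $L\le60$. They concluded that the SG spectrum is weakly localized, assigned it to Altland–Zirnbauer class D, and fitted the localization length to

$$\xi\sim e^{\omega_0^2/\omega^2}.\tag{1}$$

They also conjectured that magnon interactions restore hydrodynamics. Equation (1) is the law for acoustic phonons [3]. It rests on two inputs: a linear dispersion, and Rayleigh scattering, with a relative linewidth proportional to $\omega^2$.

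There are reasons to doubt both inputs. Gurarie and Chalker [4] argued that a random local magnetization is marginal in $d=2$. They expected this to apply to spin glasses, but noted that the unknown ground state obstructs a calculation. Calculations exist for unfrustrated models with known, collinear ground states. For the Mattis model, self-consistent and field-theoretic methods give a density of states $\omega\ln(1/\omega)$, a relative linewidth $1/\ln(1/\omega)$ and a power law for $\xi$ [5,6]; see also the numerics of Ref. [7]. Diluted antiferromagnets show related logarithms [8]. With frustration, Ref. [9] recently found a decreasing stiffness at small $p$, from a one-loop calculation with numerical input. We know of no exact result on the low-frequency spectrum of the frustrated model.

Here we prove that both inputs of Eq. (1) fail in the microscopic model of Ref. [2]. Theorem 1 concerns the dispersion and needs no assumption on the structure of the minima. Theorem 2 gives the exact asymptotic spectrum when the stiffness is finite. Theorem 3 concerns the damping, and Theorem 4 goes beyond the harmonic approximation. We also derive the law that replaces Eq. (1),

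$$\ln\xi\simeq 9\ln^2(1/\omega).\tag{2}$$

Equation (2) is not a theorem. Like Eq. (1), it relies on scaling theory, under assumptions stated in Sec. V B.

Section II introduces the model and its gauge symmetry, and Sec. III the spin-wave problem. The spectrum is treated in Sec. IV, damping and localization in Sec. V, and interactions in Sec. VI. Section VII discusses what remains open. The proofs of the theorems are in the Appendices.

## II. The model

We consider

$$\hat H=\sum_{\langle ij\rangle}J_{ij}\,\hat{\mathbf S}_i\cdot\hat{\mathbf S}_j\tag{3}$$

on a periodic square lattice of $N=L^2$ sites, with $L$ even. The couplings are independent, equal to $+1$ with probability $p\in(0,1)$ and to $-1$ otherwise. In the classical limit the spins are unit vectors $\mathbf S_i$.

### A. Classical minima

A *minimum* is a stationary configuration with positive semidefinite Hessian. Stationarity means $\sum_jJ_{ij}\mathbf S_j=-\lambda_i\mathbf S_i$, with $|\lambda_i|\le4$.

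For signs $\tau_i=\pm1$, the gauge transformation $J_{ij}\to\tau_i\tau_jJ_{ij}$, $\mathbf S_i\to\tau_i\mathbf S_i$ maps minima to minima of the same energy. We allow any rule, possibly random, that selects a minimum for each $J$ and is *covariant*: transforming $J$ transforms the law of the selected minimum accordingly.

Ground states can be selected in this way, since any rule can be averaged over the gauge group. Relaxation in the local fields from uniformly random initial spins is also covariant, as is keeping the best of several such runs, the procedure of Ref. [2]. The symbol $\mathbb E$ averages over couplings and selection.

### B. Free signs

Gauge symmetry is a standard source of exact results on SG statics [10]. We use it in the following form. For $p=1/2$, let $B$ be the set of all sites. For $p\ne1/2$, let $B$ consist of the sites of the even sublattice that touch exactly two antiferromagnetic bonds. The mean density of $B$ is $b=1$ in the first case and $b=3p^2(1-p)^2$ in the second.

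**Lemma 1.** *Draw $(J,\mathbf S)$, and apply a gauge transformation with independent uniform signs on $B$ and $\tau_i=1$ elsewhere. The law of $(J,\mathbf S)$ is unchanged.*

*Proof.* At $p=1/2$ all coupling configurations are equally likely. Otherwise, distinct even sites share no bond, and a flip at $i\in B$ exchanges its two ferromagnetic and two antiferromagnetic bonds. In both cases the flips preserve $B$ and the probability of $J$. Covariance gives the claim. ∎

We may therefore insert an average $\mathbb E_\tau$ over these signs inside any disorder average.

## III. Spin-wave expansion

### A. Stiffness and precession

Write a small displacement as $\delta\mathbf S_i=\theta_i\times\mathbf S_i$, with $\theta_i\perp\mathbf S_i$. Let $\Pi_i$ project onto the plane perpendicular to $\mathbf S_i$. The harmonic energy is $\frac12\langle\theta,M\theta\rangle$, where

$$\langle\theta,M\theta\rangle=\sum_i\lambda_i|\theta_i|^2+2\sum_{\langle ij\rangle}J_{ij}(\theta_i\times\mathbf S_i)\cdot(\theta_j\times\mathbf S_j).\tag{4}$$

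The real $2N\times2N$ matrix $M$ satisfies $0\le M\le8$.

Define $(\Omega\theta)_i=\mathbf S_i\times\theta_i$ and $\eta=i\Omega$, so that $\eta=\eta^\dagger$ and $\eta^2=1$. The dynamical matrix $\eta M$ has eigenvalues $\pm\omega_\alpha$, with $\omega_\alpha\ge0$ and $\alpha=1,\dots,N$. This is the Bogoliubov problem of Ref. [2] in a real basis. In our units the frequencies of the clean ferromagnet are the eigenvalues $4-2\cos k_x-2\cos k_y$ of the lattice Laplacian $\mathcal L$.

A gauge transformation leaves $M$ and $\Pi_i$ unchanged, but sends the site block $\eta_i$ to $\tau_i\eta_i$. Thus $\eta$ contains signs that are *exactly independent* of one another and of $M$, however complicated the correlations in $M$ may be.

Let $\mathcal N(\omega)$ count the $\omega_\alpha<\omega$. Set $I_L(\omega)=\mathbb E\,\mathcal N(\omega)/N$ and $I=\limsup_LI_L$. Appendix A recalls that, for $\omega>0$,

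$$\mathcal N(\omega)=\text{number of negative eigenvalues of }M-\omega\eta.\tag{5}$$

### B. Comparison with a scalar problem

Consider a twist $\theta_i=f_i\,\Pi_i\mathbf e$ about a fixed unit vector $\mathbf e$, the trial state of Ref. [1]. Put $c_{ij}=-J_{ij}(\mathbf e\times\mathbf S_i)\cdot(\mathbf e\times\mathbf S_j)\le1$. Stationarity gives $\lambda_i|\mathbf e\times\mathbf S_i|^2=\sum_jc_{ij}$. Hence, for real or complex $f$,

$$\langle\theta,M\theta\rangle=\sum_{\langle ij\rangle}c_{ij}|f_i-f_j|^2\le\langle f,\mathcal Lf\rangle.\tag{6}$$

For a real function $\mu$ on the lattice, define $X[\mu]=\mathcal L^{-1/2}\mu\,\mathcal L^{-1/2}$ on functions of zero mean. Let $n(t;X)$ be the number of singular values of $X$ larger than $t$.

**Lemma 2.** *For every $J$, every minimum and each axis $a=x,y,z$,*

$$\mathcal N(\omega)\ge n\big(2/\omega;X[S^a]\big).\tag{7}$$

*Proof.* Take $a=z$ and $X=X[S^z]$. For $\phi\neq0$ in the spectral subspace $|X|>2/\omega$, set

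$$f=\mathcal L^{-1/2}\phi,\qquad f'=\mathcal L^{-1/2}\operatorname{sgn}(X)\phi,\qquad\theta_j=\Pi_j(f_j\mathbf e_x+if'_j\mathbf e_y).$$

Since $M\ge0$, the energy of a sum of two vectors is at most twice the sum of their energies. Equation (6) then gives $\langle\theta,M\theta\rangle\le4\|\phi\|^2$. Moreover,

$$\langle\theta,\eta\theta\rangle=2\operatorname{Re}\langle f',S^zf\rangle=2\langle\phi,|X|\phi\rangle>4\|\phi\|^2/\omega.$$

So $M-\omega\eta$ is negative definite on a subspace of dimension $n(2/\omega;X)$, and Eq. (5) applies. ∎

The scalar problem $\mathcal Lf=\omega\mu f$ has the form of the Mattis equation of motion [6,11]. Lemma 2 shows that it controls every frustrated minimum, up to a factor of two in frequency.

## IV. The low-frequency spectrum

From now on $\ell=\ln(1/\omega)$. Constants $c,C>0$ may change from line to line.

### A. A bound for all concentrations

**Theorem 1.** *Fix $p\in(0,1)$ and any covariant selection rule. Let $\omega\to0$ and $L\to\infty$ in any way such that $L^2\omega^2\ell\to\infty$. Then*

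$$\liminf\frac{I_L(\omega)}{\omega^2\ln(1/\omega)}\ge\frac{b}{576\pi^2}.\tag{8}$$

The proof is in Appendix B. Its mechanism is simple. A slow rotation acts on each spin as a weak field, which exerts a torque of random sign. Twists of every shorter wavelength respond to these torques, and each octave adds a fixed amount to the inertia.

Linearly dispersing modes would give $I(\omega)=O(\omega^2)$. Theorem 1 excludes this in the SG and in the disordered antiferromagnet, whether or not the stiffness is finite or the order survives.

The theorem also constrains finite-size scaling. For any fixed $v>0$, the mean number of modes below $v/L$ grows at least as $\ln L$. This agrees qualitatively with the effective dynamical exponent above one measured at $p=0.9$ in Ref. [2].

### B. Exact asymptotics at finite stiffness

To test whether Eq. (8) is sharp, we grant the static half of the Halperin–Saslow theory. Let $P^\kappa$ be the spectral projector of $M$ on $[0,\kappa]$, and let $P^\kappa_{ii}$ be its $2\times2$ block at site $i$. For site-dependent matrices, define

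$$\|x_i\|_r=\limsup_L\Big(N^{-1}\,\mathbb E\sum_i\|x_i\|^r\Big)^{1/r}.$$

We say that the minima have *finite stiffness* $\rho>0$ if, for some $r>2$,

$$\Big\|P^\kappa_{ii}-\frac{\kappa}{4\pi\rho}\Big\|_r=o(\kappa)\qquad(\kappa\to0).\tag{9}$$

This is the local mode count of three twist fields with energy $\frac\rho2\int|\nabla\mathbf v|^2$. It is a condition on the Hessian alone.

**Theorem 2.** *Let $p=1/2$ and assume Eq. (9). Taking $L\to\infty$ and then $\omega\to0$,*

$$I_L(\omega)=(1+o(1))\,\frac{\omega^2\ln(1/\omega)}{4\pi^2\rho^2}.\tag{10}$$

The proof, in Appendix C, eliminates the stiff eigenvectors of $M$. To leading order it leaves, on the soft ones, the operator

$$M-\omega^2\chi_0-\omega\eta,\qquad\chi_0=\frac{\ell}{2\pi\rho}.\tag{11}$$

The proof also applies to the ground state of the symmetric Mattis model. There $M=\mathcal L\otimes1_2$, so Eq. (9) holds with $\rho=1$. Equation (10) is then unconditional, and confirms the field-theoretic result of Ref. [6], including its coefficient.

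## V. Damping and localization of the spin waves

### A. A universal bound on the damping

Apply a uniform oscillating torque $f^a_i=1_B(i)\,\Pi_i\mathbf e_a$ and measure the conjugate rotation angle. The averaged response $F$ and the dynamical inertia $\chi$ are

$$F(z)=\lim_L\frac1N\,\mathbb E\sum_a\langle f^a,(M-z\eta)^{-1}f^a\rangle,\qquad\chi(z)=-\frac1{z^2F(z)}.\tag{12}$$

Here $\operatorname{Im}z>0$, and the limit is taken along any convergent sequence of sizes.

In hydrodynamics $\chi(0)$ is finite and proportional to the susceptibility. The phase $\delta(\omega)=\arg\chi(\omega+i0)\in[0,\pi]$ is the *loss angle*. For weakly damped waves with $k^2\propto\omega^2\chi(\omega)$, it equals $1/(kl_e)$, where $l_e$ is the mean free path. Rayleigh damping means $\delta=O(\omega^2)$.

**Theorem 3.** *Fix $p\in(0,1)$ and any covariant selection rule. Suppose that $I(\omega)\le C\omega^y$ for some $y>0$. Then, for small $s$, $\chi(is)\ge c\ln(1/s)$ and*

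$$\int_s^1\delta(\omega)\,\frac{d\omega}{\omega}\ge\frac\pi2\ln\ln\frac1s-C.\tag{13}$$

*If one assumes only $I(0^+)=0$, both $\chi(is)$ and the integral still diverge as $s\to0$. If $p=1/2$ and Eq. (9) holds, the integral equals $\frac\pi2\ln\ln(1/s)+O(1)$.*

The proof is in Appendix D. The first hypothesis says only that the dynamical exponent is finite. Equation (13) implies

$$\limsup_{\omega\to0}\ \delta(\omega)\ln(1/\omega)\ge\pi/2,$$

with a constant independent of $p$ and of the minima. Unless a finite fraction of all modes collapses to zero frequency, no bound $\delta=O(\omega^x)$ with $x>0$ can hold.

### B. Symmetry class and localization length

This subsection is a derivation within scaling theory. We take $p=1/2$ and make three assumptions.

1. The spin axes are isotropic on large scales, and the soft eigenvectors of $M$ are twists $\theta_i=\Pi_i\mathbf v(\mathbf r_i)$ of stiffness $\rho$.
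2. Scattering from fluctuations of $M$ is negligible compared with the rate found below. This is the case for stiffness fluctuations with short-range correlations.
3. One-parameter scaling [12] holds, as in Ref. [2].

Insert the twists in Eq. (11) and replace $\Pi_i$ by its average $2/3$. This gives

$$\big[-\rho\nabla^2-\omega\,\mathbf m(\mathbf r)\cdot\mathbf T\big]\mathbf v=\tfrac23\omega^2\chi_0\,\mathbf v.\tag{14}$$

Here $(T_a)_{bc}=-i\epsilon_{abc}$ are the spin-one matrices and $\mathbf m$ is the frozen spin density. By Lemma 1, $\mathbf m$ is white noise with covariance $\frac13\delta_{ab}\delta(\mathbf r-\mathbf r')$. A magnon therefore moves like a spin-one particle among frozen magnetic impurities.

Its wavenumber obeys $\rho k^2=\omega^2\ell/(3\pi\rho)$. The density of states of $-\rho\nabla^2$ is $1/(4\pi\rho)$ per polarization, and $\mathbf T^2=2$. The imaginary part of the Born self-energy thus has magnitude $\gamma=\omega^2/(6\rho)$, and

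$$kl_e=\frac{\rho k^2}{\gamma}=\frac2\pi\,\ell.\tag{15}$$

Since $kl_e\to\infty$, the Born approximation is controlled. As an independent check, $\delta=1/(kl_e)=\pi/(2\ell)$ reproduces the exact coefficient in Theorem 3.

The symmetry class is fixed by the gapless two-particle modes [13]. At zero momentum, each rung of the Cooperon ladder contributes $\frac12\mathbf T_1\cdot\mathbf T_2$. Since $\mathbf T^*=-\mathbf T$, a diffuson rung has the opposite sign. The eigenvalues are:

| Total spin | 0 | 1 | 2 |
|---|---|---|---|
| Diffuson | $1$ | $1/2$ | $-1/2$ |
| Cooperon | $-1$ | $-1/2$ | $1/2$ |

A ladder is gapless only if its eigenvalue is $+1$. One diffuson survives and no Cooperon does, so the class is unitary (A). The particle–hole symmetry of class D relates $\omega$ to $-\omega$ and imposes no constraint at fixed $\omega>0$, in line with Ref. [4]. Statistical reflection symmetry forbids a Hall term.

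The scattering is isotropic, so the three polarizations give the Drude conductance $g_0=\frac32kl_e=3\ell/\pi$, in units of one conductance quantum. In these units the unitary flow at large $g$ is [14]

$$\frac{dg}{d\ln L}=-\frac1{2\pi^2g}.\tag{16}$$

Integrating down to $g\sim1$ gives $\ln(\xi/l_e)\simeq\pi^2g_0^2=9\ell^2$. Since $\ln l_e\simeq\ell$ is subleading, this is Eq. (2). The stiffness has dropped out.

In the Mattis model $\mathbf m$ is collinear, a Cooperon remains gapless, and $\xi$ is a power of $\omega$ [6]. Equation (2) is thus an effect of frustration. It grows faster than any power of $1/\omega$, but far more slowly than Eq. (1).

## VI. Beyond the harmonic approximation

Can interactions make the susceptibility finite? Consider the full Hamiltonian $\hat H/S^2-(h/S)\sum_i\hat S_i^z$ at spin $S$. Let $m_S(h)$ be the disorder-averaged ground-state value of $\sum_i\hat S^z_i/(NS)$, in the lower limit $L\to\infty$. The value $S=\infty$ denotes the classical model.

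**Theorem 4.** *For every $p\in(0,1)$ and $1/2\le S\le\infty$,*

$$\frac{m_S(h)}h\ge(1-o(1))\,\frac b{12\pi}\ln\frac1h-\frac8{Sh^2},\tag{17}$$

*where $o(1)\to0$ as $h\to0$, uniformly in $S$.*

The proof, in Appendix E, is a variational argument of Imry–Ma type [15]. The classical ground-state susceptibility is therefore infinite, with all anharmonicities included. In the quantum model, $m_S(h)/h$ at $h=S^{-1/2}$ grows at least as $\ln S$. No bound $m_S(h)\le\chi h$ can hold uniformly in the semiclassical limit.

## VII. Discussion

The Halperin–Saslow description fails in two dimensions already in the density of states and in the averaged response, before localization is considered. We have proved this in the frustrated lattice model by separating the independent signs in $\eta$ from the unknown correlations in $M$.

Our results are compatible with the weak localization observed in Ref. [2], but they remove the basis for extrapolating Eq. (1) to low frequency. They are asymptotic, and say nothing against the quality of that fit at $L\le60$. According to Eq. (2), the frequency at which $\xi=L$ obeys $\ln(1/\omega_c)\simeq\frac13\sqrt{\ln L}$, rather than $\omega_c\propto(\ln L)^{-1/2}$. The bath of effectively extended modes, invoked in Ref. [2] to restore ergodicity, then shrinks faster than any power of $1/\ln L$.

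Three questions remain open. First, we have not proved localization itself. Second, we have not established finite stiffness in the frustrated model, and Ref. [9] argues against it at small $p$. If it fails, Eqs. (2) and (10) need not hold, while the bounds (8), (13) and (17) are unaffected. Third, Theorem 4 does not reach $h\to0$ at fixed $S$, so the hydrodynamics of the $S=1/2$ model is undecided.

## Appendix A: Counting modes

For $M>0$, the matrix $M-\omega\eta$ is congruent to $1-\omega M^{-1/2}\eta M^{-1/2}$, whose eigenvalues are $1\mp\omega/\omega_\alpha$. This proves Eq. (5).

For $M\ge0$, apply the result to $M+\epsilon$. The frequencies are continuous in $\epsilon$ and, by Eq. (5), nondecreasing. Both strict counts therefore take their $\epsilon=0$ values for small $\epsilon>0$.

Below we use the standard singular-value inequalities

$$n(t+t';X+X')\le n(t;X)+n(t';X'),\qquad n(t;X)\le t^{-q}\operatorname{tr}|X|^q.\tag{A1}$$

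## Appendix B: Lower bound on the density of states

Let $P$ project on the eigenvalues of $\mathcal L$ in $(0,\Lambda]$ and $Q$ on those above $\Lambda$. Set $G=Q\mathcal L^{-1}$. For $\Lambda\to0$ with $L^2\Lambda\to\infty$, momentum sums give

$$P_0\equiv P_{ii}\simeq\frac\Lambda{4\pi},\qquad G_0\equiv G_{ii}\simeq\frac{\ln(1/\Lambda)}{4\pi},\qquad\sum_jG_{ij}^2\le\frac C\Lambda.\tag{B1}$$

Fix a small $\epsilon>0$, and choose $t=2/\omega$ and $\Lambda=(1-2\epsilon)\,b\,\omega^2\ell/(24\pi)$. Then $3t^2\Lambda<(1-\epsilon)bG_0$ eventually.

*Removing the sites outside $B$.* Put $\mu^a=1_BS^a$. Let $\mathbf S'$ be $\mathbf S$ with all spins in $B$ reversed. By Lemma 1 it has the same law as $\mathbf S$. Since $2X[\mu^a]=X[S^a]-X[S'^a]$, Eq. (A1) and Lemma 2 give

$$\mathbb E\,n(t;X[\mu^a])\le2NI_L(\omega).$$

*Coupling long to short wavelengths.* Define

$$Y_a=G^{1/2}\mu^aP=QX[\mu^a]\mathcal L^{1/2}P,\qquad W=\sum_aY_a^\dagger Y_a.$$

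Because $\|\mathcal L^{1/2}P\|\le\sqrt\Lambda$, we have $n(t^2\Lambda;Y_a^\dagger Y_a)\le n(t;X[\mu^a])$. Summing over the three axes with Eq. (A1),

$$\mathbb E\,n(3t^2\Lambda;W)\le6NI_L(\omega).\tag{B2}$$

*Concentration of $W$.* Write $W=G_0P1_BP+PZP$. Here $Z_{ij}=G_{ij}\,\mathbf S_i\cdot\mathbf S_j$ for distinct $i,j\in B$, and $Z_{ij}=0$ otherwise. The sign average pairs the indices, so

$$\mathbb E_\tau\operatorname{tr}(PZP)^2=\sum_{i\ne j}Z_{ij}^2(P_0^2+P_{ij}^2)\le2P_0^2\operatorname{tr}G^2\le CNP_0.$$

For $p=1/2$, $P1_BP=bP$. For $p\ne1/2$, the variables $1_B(i)$ are independent, with mean $b[1+(-1)^i]$. The staggered part transfers momentum $(\pi,\pi)$, so it vanishes between two factors $P$ when $\Lambda<4$. In both cases $\mathbb E\operatorname{tr}(P1_BP-bP)^2\le NP_0^2$.

Combining these estimates with Eq. (A1),

$$\mathbb E\,n(\epsilon bG_0;W-bG_0P)\le\frac{CNP_0}{\epsilon^2b^2}\big(G_0^{-2}+P_0\big)=o(NP_0).$$

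The range of $P$ has dimension $NP_0$. On average, all but $o(NP_0)$ eigenvalues of $W$ on this range therefore exceed $3t^2\Lambda$. Equation (B2) gives $I_L(\omega)\ge(1-o(1))P_0/6$. Letting $\epsilon\to0$ proves Theorem 1. ∎

## Appendix C: Elimination of the stiff modes

All estimates in this appendix refer to $L\to\infty$ followed by $\omega\to0$. Fix $0<\epsilon\le1/4$ and $A\ge2$. Put $E=\omega^2\chi_0$ and $\Lambda=AE$. We now use the notation $P=P^\Lambda$ and $G=(1-P)M^{-1}$.

The spectral theorem gives $G^u=u\int_\Lambda^\infty(P^\kappa-P)\kappa^{-u-1}d\kappa$ for $u>0$. With Eq. (9) and Minkowski's inequality, this yields

$$\|P_{ii}\|_r\le C\Lambda,\qquad\|G_{ii}-\chi_0\|_r=o(\chi_0),\qquad\|(G^u)_{ii}\|_r\le C_u\Lambda^{1-u}\quad(u>1).\tag{C1}$$

Congruence by $P+G^{1/2}$ transforms $M-\omega\eta$ into

$$\begin{pmatrix}PM-\omega P\eta P&-\omega Y^\dagger\\-\omega Y&1-\omega K\end{pmatrix},\qquad Y=G^{1/2}\eta P,\quad K=G^{1/2}\eta G^{1/2}.\tag{C2}$$

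*The stiff block.* We use two published inequalities, valid for real $u\ge1$. The noncommutative Khintchine inequality [16] states that, for Hermitian $K_i$ and independent uniform signs,

$$\mathbb E_\tau\operatorname{tr}\Big|\sum_i\tau_iK_i\Big|^{2u}\le C_u\operatorname{tr}\Big(\sum_iK_i^2\Big)^u.$$

The Araki–Lieb–Thirring inequality [17] states that $\operatorname{tr}(G^{1/2}DG^{1/2})^u\le\operatorname{tr}(G^uD^u)$ for $G,D\ge0$.

Take $K_i=G^{1/2}\eta_iG^{1/2}$ and $u=r-1$. Then $\sum_iK_i^2=G^{1/2}DG^{1/2}$, where $D$ is site diagonal with blocks $\eta_iG_{ii}\eta_i$. Hölder's inequality and Eq. (C1) give

$$\mathbb E\operatorname{tr}|K|^{2u}\le C\,\mathbb E\sum_i\|(G^u)_{ii}\|\,\|G_{ii}\|^u\le CN\Lambda^{1-u}\chi_0^u.$$

Therefore, with $C$ independent of $A$,

$$\mathbb E\,n(\epsilon;\omega K)\le C\epsilon^{-2u}A^{1-u}NE.\tag{C3}$$

*The soft block.* The sign average gives $\mathbb E_\tau\operatorname{tr}(P\eta P)^2\le2\sum_i\|P_{ii}\|^2$. Hence

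$$\mathbb E\,n(\epsilon E;\omega P\eta P)=O(N\omega^2)=o(NE).\tag{C4}$$

*The mixed block.* Call a site regular if $\|P_{ii}\|\le\Lambda/(2\pi\rho)$. This property is gauge invariant. By Eq. (9), it fails on a mean fraction $o(1)$ of the sites. Split $Y=Y'+Y''$ by restricting $\eta$ to regular and to irregular sites, respectively. Hölder's inequality with $r>2$ gives

$$\mathbb E\operatorname{tr}Y''^\dagger Y''\le2\,\mathbb E\sum_{i\ \rm irregular}\|G_{ii}\|\,\|P_{ii}\|=o(N\chi_0\Lambda).$$

Next write $Y'^\dagger Y'=PD'P+Z'$. Here $D'$ is $D$ restricted to regular sites, and $Z'=\sum_{i\ne j}P\eta_iG_{ij}\eta_jP$, with the sum over regular sites. Equation (C1) and the sign average give

$$\mathbb E\operatorname{tr}|P(D'-\chi_0)P|\le2\,\mathbb E\sum_i\|D'_{ii}-\chi_0\|\,\|P_{ii}\|=o(N\chi_0\Lambda),$$

$$\mathbb E\operatorname{tr}Z'^2\le C\Lambda^2\,\mathbb E\operatorname{tr}G^2\le CN\Lambda.$$

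Apply Eq. (A1) to these three estimates, and recall that $\chi_0\to\infty$. On the range of $P$, all but a mean number $o(NE)$ of the eigenvalues of $Y^\dagger Y$ lie between $(1-\epsilon)\chi_0$ and $(1+\epsilon)\chi_0$.

*Counting.* Let $K'$ be $K$ with its eigenvalues of modulus above $\epsilon/\omega$ set to zero. Replacing $K$ by $K'$ changes the number of negative eigenvalues of (C2) by at most $n(\epsilon;\omega K)$. The lower diagonal block is now positive, so the count equals that of the Schur complement

$$PM-\omega P\eta P-\omega^2Y^\dagger(1-\omega K')^{-1}Y.$$

The inverse lies between $(1+\epsilon)^{-1}$ and $(1-\epsilon)^{-1}$. Up to perturbations of mean rank $o(NE)$, the Schur complement therefore lies between $PM-(1+4\epsilon)E$ and $PM-(1-4\epsilon)E$. Equations (5), (9) and (C3) give

$$\Big|\frac{I_L(\omega)}E-\frac1{2\pi\rho}\Big|\le\frac{4\epsilon}{2\pi\rho}+C\epsilon^{-2u}A^{1-u}+o(1).$$

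Since $u>1$, letting $A\to\infty$ and then $\epsilon\to0$ proves Theorem 2. ∎

## Appendix D: The dynamical inertia

### 1. Dispersion relation

For $M>0$, the Hermitian matrix $M^{-1/2}\eta M^{-1/2}$ is purely imaginary. Its spectral measure in any real vector is therefore even. It follows that, for real $f$,

$$\langle f,(M-z\eta)^{-1}f\rangle=\int\frac{d\sigma(\nu)}{\nu^2-z^2},$$

where $\sigma\ge0$ is supported in $[0,8]$ and has mass $\langle\Omega f,M\Omega f\rangle$. The case $M\ge0$ follows by a limit.

For Eq. (12), the sign average gives the total mass $2N^{-1}\mathbb E\sum_{i\in B}\lambda_i$. Displace two neighboring spins along a direction perpendicular to both. Positivity of $M$ then gives $\lambda_i\lambda_j\ge1$, so $\lambda_i\ge1/4$. The mass thus lies in $[b/2,8]$. Convergent sequences of sizes therefore exist, and $F\not\equiv0$.

As a function of $z^2$, $\chi$ has nonnegative imaginary part in the upper half plane and is positive on the negative axis. The Herglotz representation of $\ln\chi$ gives the gain–phase relation

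$$\ln\frac{\chi(is)}{\chi(i)}=\frac2\pi\int_0^\infty\delta(\omega)\Big[\frac\omega{\omega^2+s^2}-\frac\omega{\omega^2+1}\Big]d\omega=\frac2\pi\int_s^1\delta(\omega)\frac{d\omega}\omega+O(1).\tag{D1}$$

The last step uses $0\le\delta\le\pi$. It remains to bound $\chi(is)=1/[s^2F(is)]$.

### 2. Lower bound

Fix an axis, write $f=f^a$, and let $\psi$ be the real solution of $(M+s\Omega)\psi=f$. Antisymmetry of $\Omega$ gives $\langle f,\psi\rangle=\langle\psi,M\psi\rangle$. Also $s\|\psi\|\le\|f\|+\|M\psi\|$ and $M^2\le8M$. Hence

$$\langle\psi,(M+s^2)\psi\rangle\le17\langle f,\psi\rangle+2\|f\|^2.\tag{D2}$$

Take the logarithmic profile familiar from Mermin–Wagner arguments,

$$\Gamma(x)=\max\{0,\,1-\ln(1+|x|)/\ln R\},\qquad2\le R<L/4.$$

It satisfies $\Gamma(0)=1$ and $\langle\Gamma,\mathcal L\Gamma\rangle\le C/\ln R$. Define the test vector

$$\phi_i=\Pi_i\sum_{j\in B}\Gamma(i-j)\,\mathbf S_j\times\mathbf e_a.$$

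Separating the term $j=i$ gives $-\Omega\phi=f+w$, where

$$w_i=-\sum_{j\in B,\ j\ne i}\Gamma(i-j)\,\mathbf S_i\times(\mathbf S_j\times\mathbf e_a).$$

The scalar product of the equation for $\psi$ with $\phi$ reads

$$s\langle f,\psi\rangle=\langle\phi,f\rangle-\langle\phi,M\psi\rangle-s\langle w,\psi\rangle.\tag{D3}$$

The vector $\phi$ is linear in the free signs, while $f$ and $M$ are gauge invariant. Thus $\mathbb E_\tau\langle\phi,f\rangle=0$. The cross terms in $\mathbb E_\tau\langle\phi,M\phi\rangle$ vanish as well. Each diagonal term is the energy of a twist about a fixed axis, so Eq. (6) gives

$$\mathbb E_\tau\langle\phi,M\phi\rangle\le CN/\ln R.$$

Under $\mathbb E_\tau$, each $w_i$ has zero mean and mean square at most $CR^2$. Values at sites more than $2R$ apart are independent. The covariance matrix of $w$ therefore has norm at most $CR^4$, and

$$\frac{s^2}N\,\mathbb E\langle w,(M+s^2)^{-1}w\rangle\le CR^4\zeta,\qquad\zeta\equiv\frac1N\,\mathbb E\operatorname{tr}\frac{s^2}{M+s^2}.$$

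Set $F_a=\mathbb E\langle f,\psi\rangle/N$. Average Eq. (D3), and apply the Cauchy–Schwarz inequality together with Eq. (D2):

$$sF_a\le\sqrt{CF_a/\ln R}+\sqrt{CR^4\zeta\,(F_a+1)}.$$

Treating $F_a\le1$ and $F_a>1$ separately, we obtain

$$s^2F_a\le s^2+C/\ln R+CR^4\zeta.\tag{D4}$$

To bound $\zeta$, note that the Hermitian matrix $M^{1/2}\eta M^{1/2}$ has eigenvalues $\pm\omega_\alpha$. Its restriction to the range of $P^s$ has norm at most $\sqrt{8s}$. By the min–max principle, $\operatorname{tr}P^s\le2\mathcal N(3\sqrt s)$. Hence $\zeta\le2I_L(3\sqrt s)+2s$.

Let $L\to\infty$, and put $\bar\zeta=I(3\sqrt s)+s$. If $I(0^+)=0$, then $\bar\zeta\to0$ as $s\to0$. Choosing $R=\bar\zeta^{-1/5}$ in Eq. (D4) and summing over $a$ gives

$$\chi(is)\ge c\ln(1/\bar\zeta).$$

This diverges, and it is at least $c\ln(1/s)$ when $I(\omega)\le C\omega^y$. With Eq. (D1), the first two statements of Theorem 3 follow.

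### 3. Upper bound at finite stiffness

At $p=1/2$, $f^a$ is a global rotation, so $Mf^a=0$. Therefore

$$2N=\sum_a\|f^a\|^2=-s\sum_a\langle\Omega f^a,\psi^a\rangle.$$

The sign average gives $\sum_a\mathbb E_\tau\langle\Omega f^a,(M+s^2)^{-1}\Omega f^a\rangle=\operatorname{tr}(M+s^2)^{-1}$. The Cauchy–Schwarz inequality and Eq. (D2) then yield

$$4\le\zeta\Big(17\sum_aF_a+4\Big).$$

Equation (9) implies $\limsup_L\zeta\le Cs^2\ln(1/s)$. Hence $\chi(is)\le C\ln(1/s)$. By Theorem 2, the lower bound $\chi(is)\ge c\ln(1/s)$ also applies. Equation (D1) gives the last statement of Theorem 3. ∎

## Appendix E: Response to a finite field

Let $e_S(h)$ be the mean ground-state energy per site, and let $e=e_\infty$. Choose a covariant rule for classical ground states at $h=0$, and average it over global $O(3)$ transformations. Take $G$ as in Appendix B, with $\Lambda=h^2\ln(1/h)$. For large $L$, $G_0\simeq\ln(1/h)/(2\pi)$.

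Rotate each spin about the $x$ axis by the angle $\varphi_i=h\sum_{j\in B}G_{ij}S^y_j$. Along the path $t\varphi$, the exchange energy has zero derivative at $t=0$ and second derivative at most $\langle\varphi,\mathcal L\varphi\rangle$. By Lemma 1, its mean increase per site is at most $bG_0h^2/6$.

The new $z$ component is $S_i^z\cos\varphi_i+S_i^y\sin\varphi_i$. The first term averages to zero by the reflection $S^z\to-S^z$. The sign average of the second term vanishes for $i\notin B$. For $i\in B$ it equals

$$S_i^y\sin(hG_0S_i^y)\prod_{j\in B,\ j\ne i}\cos(hG_{ij}S_j^y)=(1-o(1))\,hG_0\,(S_i^y)^2.$$

Here we used $hG_0\to0$ and $h^2\sum_jG_{ij}^2\le Ch^2/\Lambda\to0$. The mean Zeeman gain per site is thus $(1-o(1))\,bG_0h^2/3$, and

$$e(0)-e(h)\ge(1-o(1))\,\frac b{12\pi}\,h^2\ln\frac1h.$$

Lieb's coherent-state bounds [18] place the quantum ground-state energy between the classical ones for spin lengths $S+1$ and $S$. Since $e(0)\ge-2$, they give

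$$e_S(h)\le e(h),\qquad e_S(0)\ge(1+1/S)^2e(0)\ge e(0)-8/S.$$

Finally, use a ground state at field $h$ as a trial state at zero field. This shows that the mean magnetization is at least $[e_S(0)-e_S(h)]/h$. Theorem 4 follows. ∎

## References

[1] B. I. Halperin and W. M. Saslow, Phys. Rev. B **16**, 2154 (1977).

[2] G. Bracci Testasecca, J. Niedda, A. Coraggio, R. Moessner, and A. Scardicchio, arXiv:2603.22077 (2026).

[3] S. John, H. Sompolinsky, and M. J. Stephen, Phys. Rev. B **27**, 5592 (1983).

[4] V. Gurarie and J. T. Chalker, Phys. Rev. B **68**, 134207 (2003).

[5] D. Sherrington, J. Phys. C **12**, 5171 (1979).

[6] V. Gurarie and A. Altland, J. Phys. A **37**, 9357 (2004).

[7] S. L. A. de Queiroz and R. B. Stinchcombe, arXiv:cond-mat/0603043 (2006).

[8] A. L. Chernyshev, Y. C. Chen, and A. H. Castro Neto, Phys. Rev. Lett. **87**, 067209 (2001).

[9] J. Niedda, A. Coraggio, G. Bracci Testasecca, and A. Scardicchio, arXiv:2607.20036 (2026).

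[10] H. Nishimori, Prog. Theor. Phys. **66**, 1169 (1981).

[11] R. B. Stinchcombe and I. R. Pimentel, Phys. Rev. B **38**, 4980 (1988).

[12] E. Abrahams, P. W. Anderson, D. C. Licciardello, and T. V. Ramakrishnan, Phys. Rev. Lett. **42**, 673 (1979).

[13] S. Hikami, A. I. Larkin, and Y. Nagaoka, Prog. Theor. Phys. **63**, 707 (1980).

[14] F. Evers and A. D. Mirlin, Rev. Mod. Phys. **80**, 1355 (2008).

[15] Y. Imry and S.-k. Ma, Phys. Rev. Lett. **35**, 1399 (1975).

[16] F. Lust-Piquard, C. R. Acad. Sci. Paris, Sér. I **303**, 289 (1986).

[17] H. Araki, Lett. Math. Phys. **19**, 167 (1990).

[18] E. H. Lieb, Commun. Math. Phys. **31**, 327 (1973).
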